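# The Bodonyi–Stewartson singularity above a counter-rotating disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** A viscous fluid rotates rigidly above an infinite disk, and the rotation of the disk is suddenly reversed. Computations published by Bodonyi and Stewartson in 1977 suggest that the resulting exact solution of the Navier–Stokes equations becomes infinite in finite time. We prove this conjecture and identify the rate and the profile of the singularity. In fact, when disk and fluid have opposite angular velocities, every von Kármán flow that starts as a bounded integrable perturbation of the rigid rotation blows up.

## 1. Introduction

We study the unforced Navier–Stokes equations, with unit viscosity, in the half-space $z>0$. The fluid at $z=\infty$ has angular velocity $1$, and the no-slip wall $z=0$ has angular velocity $\sigma$. In cylindrical coordinates, the von Kármán flows [Ka, ZD] have velocity $rf\,e_r+rg\,e_\varphi+w\,e_z$ and pressure $r^2/2+P$, where $f,g,w,P$ depend on $(t,z)$ only. For $q=f+ig$ the equations read

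$$
q_t+wq_z-q_{zz}=-(1+q^2),\qquad w=-2\int_0^z f\,dz', \tag{1.1}
$$

$$
q|_{z=0}=i\sigma,\qquad q|_{z\to\infty}=i . \tag{1.2}
$$

The axial momentum equation only determines $P$. We take initial data such that

$$
q_0-i\in L^1(\mathbb R_+)\cap L^\infty(\mathbb R_+), \tag{1.3}
$$

and write $T\in(0,\infty]$ for the lifespan of the solution (see Section 2.1). Our aim is to show that $T<\infty$ in the problem of Bodonyi and Stewartson [BS], which is

$$
\sigma=-1,\qquad q_0\equiv i . \tag{1.4}
$$

**Remark 1.1 (Numerical and formal evidence).** In the computation of [BS], the solution of (1.4) breaks down at $t\approx2.36$, where all three velocity components and the thickness of the layer become infinite. Formal expansions of the singularity, with a trigonometric leading term, were developed in [BS, BZ, SSB]. We are not aware of an earlier proof of the breakdown.

Our main results are the following.

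**Theorem 1.2 (Every solution blows up).** *Let $\sigma=-1$ and let $q_0$ obey (1.3). Then $T<\infty$ and $\limsup_{t\to T}\|q(t)\|_{L^\infty}=\infty$, while $\|q_z(t)\|_{L^\infty}$ is nonincreasing on $(0,T)$.*

**Theorem 1.3 (Profile and stability).** *Assume in addition that $g(t,\cdot)$ has exactly one zero for some $t\in(0,T)$. This is the case for (1.4). Then there exist $\lambda>0$ and $\beta\in\mathbb R$ such that, as $\tau=T-t\to0$,*

$$
\sup_{z\ge0}\Big|q(t,z)-\frac1\tau Q(\tau z)\Big|=O(|\log\tau|),\qquad
Q(y)=-\frac{1+i\beta}{2}\big(1-e^{-2i\lambda y}\big)\mathbf 1_{[0,\pi/\lambda]}(y). \tag{1.5}
$$

*Moreover, the solution with wall velocity $\tilde\sigma$ and datum $\tilde q_0$ blows up in finite time whenever $|\tilde\sigma+1|+\|\tilde q_0-q_0\|_{L^1\cap L^\infty}$ is small enough.*

**Remark 1.4 (Eruption of the layer).** By (1.5), the singular layer has thickness $\pi/(\lambda\tau)$ to leading order, and the axial velocity at its edge is asymptotic to $\pi/(\lambda\tau^2)$. The wall shear $q_z(t,0)$ stays bounded.

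**Remark 1.5 (Earlier blowup results).** The function $-f$ solves a Riccati equation with diffusion and nonlocal transport. Such equations arise when the 2D Prandtl system is restricted to a symmetry axis. For them, blowup from large data was proved by E and Engquist [EE], and by Kukavica, Vicol and Wang [KVW] for a nontrivial outer flow. Collot, Ghoul, Ibrahim and Masmoudi [CGIM] obtained a trigonometric profile for data prepared close to it. See also Galaktionov and Vázquez [GV] for a free boundary problem.

These works treat scalar equations and specially chosen data. Here the datum is prescribed. In addition, the centrifugal term $g^2$ opposes the blowup, and by (1.5) it is as large as the driving term $f^2$.

**Remark 1.6 (The steady problem).** McLeod [Mc] showed that (1.1)–(1.2) has no steady solution when $\sigma=-1$. Theorem 1.2 excludes all global solutions in the class (1.3). The quantity $f_z^2+g_z^2$, which is central below, comes from the steady theory [Mc, MP].

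**Remark 1.7 (Axisymmetric Prandtl equations).** Consider a smooth axisymmetric Prandtl layer on a rotating disk, under a steady outer swirl whose angular velocity on the axis is $1$. The $r$-derivatives of the horizontal velocity at $r=0$ solve (1.1)–(1.2). Hence for $\sigma=-1$ there is no global smooth layer whose traces on the axis lie in the class of Section 2.1.

**Remark 1.8 (The method).** Our proof shares two tools with [KVW]. There, the Riccati mechanism on the axis is brought out by a minimum principle and by a Lyapunov functional whose weight is fitted to the transport and diffusion terms.

Since our data need not be large, these two tools are used differently. The flow of $\dot q=-(1+q^2)$ rotates the Riemann sphere about the poles $\pm i$, and $q=\infty$ lies on the equator. The curve $q(t,\cdot)$ joins the poles, so only viscosity can keep it away from $\infty$. Assuming $T=\infty$, we use a weighted Lyapunov functional to show that the effect of viscosity on this curve dies out. A minimum principle then shows that the curve cannot keep avoiding $\infty$.

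**Remark 1.9 (Scope).** The proof gives no numerical values for $T,\lambda,\beta$. The flows have infinite energy, and the singularity is located at $z=\infty$. The results are therefore of a different nature from the finite energy constructions in [OAI, LR].

Section 2 contains the proof of Theorem 1.2, apart from two lemmas on the shear $q_z$ and one on the weights. These are proved in Sections 3 and 4. Theorem 1.3 is proved in Section 5. Standard parabolic estimates and maximum principles, as in [Li], are used freely.

## 2. Proof of Theorem 1.2

### 2.1. Local existence

Let $v=q-i$, and let $e^{t\Delta}$ be the Dirichlet heat semigroup on $\mathbb R_+$. After lifting the boundary condition by a solution of the heat equation, the problem becomes

$$
v=e^{t\Delta}v_0+i(\sigma-1)\operatorname{erfc}\frac{z}{\sqrt{4t}}-\int_0^te^{(t-s)\Delta}\big[(wv)_z+(2f+v+2i)v\big]\,ds. \tag{2.1}
$$

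We have $\|w\|_{L^\infty}\le2\|v\|_{L^1}$, and $e^{t\Delta}\partial_z$ has norm $O(t^{-1/2})$ on both $L^1$ and $L^\infty$. The contraction principle in $C_tL^1_z\cap L^\infty_{t,z}$ gives a unique maximal solution, which depends continuously on $(\sigma,v_0)$.

On compact subintervals of $(0,T)$, parabolic regularity shows that $v$ is smooth up to the wall, with bounded derivatives. On such intervals, $v$ and its derivatives tend to zero uniformly as $z\to\infty$.

If $T<\infty$, then $q$ is unbounded. Otherwise $|w|\le Cz$, so $v_z(t,0)$ is bounded near $T$ by the boundary gradient estimate. The inequality $\frac{d}{dt}\|v\|_{L^1}\le C\|v\|_{L^1}+|v_z(t,0)|$ then allows us to continue the solution.

### 2.2. The dynamics on the Riemann sphere

Set

$$
D=\partial_t+w\partial_z-\partial_{zz},\qquad \zeta=q_z,\qquad k=|\zeta|,\qquad \rho=1+|q|^2,\qquad h=\frac{2g}{\rho}.
$$

Thus $h\in[-1,1]$ is the height above the equator. From (1.1) we get $Dg=-2fg$ and $D\rho=-2f\rho-2k^2$. Hence

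$$
\mathcal Ph=0,\qquad\text{where}\quad \mathcal P=D-B\partial_z-E,\quad B=\frac{2\rho_z}{\rho},\quad E=\frac{2k^2}{\rho}. \tag{2.2}
$$

Where $q\ne\pm i$ we write $q=\tan\chi$ with $\chi=\theta+iu$. The longitude $\theta$ is defined modulo $\pi$. With $c=|\cos\chi|$ we have

$$
h=\tanh2u,\qquad c^2=\cos^2\theta+\sinh^2u=\frac{\cosh 2u}{\rho},\qquad 2c^2q=\sin2\theta+i\sinh2u, \tag{2.3}
$$

$$
\chi_z=\zeta\cos^2\chi,\qquad D\chi=-1+2q\chi_z^2. \tag{2.4}
$$

Near $q=\infty$ we use $n=-1/q$ and $Y=\zeta\bar q/q$, for which

$$
|Y|=k,\qquad n_z=|n|^2Y,\qquad Dn=-1-n^2-2\zeta^2n^3. \tag{2.5}
$$

Fix $t_*\in(0,T)$. The *particle* with label $\xi\ge0$ is the solution $Z(t,\xi)$ of $Z_t=w(t,Z)$ with $Z(t_*,\xi)=\xi$. A dot denotes the time derivative along particles. Since $\dot q=\zeta_z-1-q^2$,

$$
\dot\chi=-1+\zeta_z\cos^2\chi,\qquad \dot n=-1+(\zeta_z-1)n^2. \tag{2.6}
$$

Constants $C,c_0>0$ may depend on the solution and on $t_*$, but not on $t\in[t_*,T)$.

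### 2.3. Maximum principle for the shear

Differentiating (1.1), and also evaluating it at the wall, we find

$$
D\zeta=-2ig\zeta,\qquad Dk^2=-2|\zeta_z|^2,\qquad \zeta_z|_{z=0}=1-\sigma^2. \tag{2.7}
$$

From now until Section 5.3 we let $\sigma=-1$. Then $k^2$ is a subsolution with zero Neumann data, and so

$$
M(t)=\sup_z k(t,z)
$$

is nonincreasing. The next two lemmas are proved in Section 3.

**Lemma 2.1.** *The following hold for $t\in[t_*,T)$.*

1. *$|\zeta_z|\le CM(t/2)\rho^{1/4}$.*
2. *$|Y_z|\le C/\rho$ where $|q|\ge1$. Also $|\zeta_z|\le C$ everywhere, and $|k_z|\le C/\rho$ where $k>0$.*
3. *There is $R_0$ with the following property. If $|q|\ge R\ge R_0$ along a particle during $[s,t]\subset[t_*,T)$, then $Y$ changes along it by at most $C(t-s+R^{-2})$.*

**Lemma 2.2.** *Assume that $T=\infty$ and $\bar M=\lim_{t\to\infty}M(t)>0$. If $t_j\to\infty$ and $k(t_j,z_j)\to\bar M$, then $h\to0$ and $u_z/|\chi_z|\to0$ at $(t_j,z_j)$.*

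In words, where the shear is almost maximal, the curve runs along the equator.

### 2.4. A Lyapunov functional

**Proposition 2.3.** *If $T=\infty$, then $M(t)\to0$ as $t\to\infty$.*

The proof takes up this subsection. Assume that $\bar M>0$, and let $\delta>0$ be small. By Lemma 2.2 there are $m\in(\bar M/2,\bar M)$ and $t_0\ge t_*$ such that on $S=\{t\ge t_0,\ k\ge m\}$ we have $\theta_z\neq0$ and

$$
|u|+|p|\le\delta,\qquad F\le\delta^2,\qquad\text{where}\quad p=\frac{u_z}{\theta_z},\quad F=(k-m)_+ . \tag{2.8}
$$

The time slices of $S$ are compact. They avoid the wall, because $h=-1$ there. Until $\delta$ is fixed in Section 2.4.6, constants do not depend on $\delta,m,t_0$.

#### 2.4.1. Crocco variables

Near $S$ we use $(t,\theta)$ as local coordinates, so that $p=u_\theta$. Put $\mathcal T=\partial_t-\partial_\theta$. By (2.3)–(2.4), $D=\mathcal T+b\partial_\theta-a\partial_{\theta\theta}$, where

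$$
a=\theta_z^2=\frac{k^2c^4}{1+p^2},\qquad b=2a\operatorname{Re}\big(q(1+ip)^2\big)=k^2c^2\,\frac{(1-p^2)\sin2\theta-2p\sinh2u}{1+p^2}. \tag{2.9}
$$

In particular $\sqrt a$ is comparable to $c^2$, and $|b|\le C\sqrt a$. Let $\kappa=\partial_\theta\arg\zeta$. Since $\zeta=\theta_z(1+ip)/\cos^2\chi$,

$$
\kappa=(\arctan p)_\theta+2(g+fp). \tag{2.10}
$$

The imaginary part of (2.4) gives $\mathcal Tu=ap_\theta+2a\operatorname{Im}\big(q(1+ip)^2(1-ip)\big)$, that is,

$$
\mathcal Tu=a(1+p^2)\kappa. \tag{2.11}
$$

From $(\log c)_\theta=-(f-gp)$ and (2.10) we get $a_\theta=-2b+2a(k_\theta/k-p\kappa)$. By (2.7) we have $Dk=-ak\kappa^2$. Therefore

$$
\mathcal Tk=(ak_\theta)_\theta+bk_\theta-ak\kappa^2+\mathcal R,\qquad \mathcal R=2ak_\theta\Big(p\kappa-\frac{k_\theta}{k}\Big). \tag{2.12}
$$

We abbreviate $\int A=\int_{\{k>m\}}A\,|\theta_z|\,dz$. If $A$ is Lipschitz and vanishes where $k\le m$, then

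$$
\int A_\theta=0,\qquad \frac{d}{dt}\int A=\int\partial_tA=\int\mathcal TA,
$$

where $\partial_t$ is taken at fixed $\theta$. The estimates below are expressed through

$$
J=\int a\,(k_\theta^2+F\kappa^2),\qquad U=\int F^2(u^2+c^2p^2),\qquad K=J+U.
$$

By (2.8), $\int F|\mathcal R|\le C\delta J$.

#### 2.4.2. Properties of the weights

**Lemma 2.4.** *There are smooth functions $\mu(k,\theta)>0$, $\ell(\theta)$ and $\omega(\theta)$, defined for $k>0$ and $\pi$-periodic in $\theta$, with the following properties. First,*

$$
(1+k^2\cos^2\theta\sin2\theta)\,\mu-k^2\cos^4\theta\,\mu'=1, \tag{2.13}
$$

*where a prime denotes $\partial_\theta$ at fixed $k$. Second, $\ell$ vanishes near $\pi/2+\pi\mathbb Z$, and the functions*

$$
\ell_1=2\ell\tan\theta-\tfrac12\ell',\qquad \ell_2=\tfrac12\ell_1'-\ell_1\tan\theta-\ell\sec^2\theta
$$

*obey*

$$
2\ell_1\sec^2\theta+\ell_2'=1+\omega'. \tag{2.14}
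$$

The weights are constructed in Section 4.

#### 2.4.3. Evolution of the functional

Let $\Phi(k,\theta)=\int_m^k(k_1-m)_+\,\mu(k_1,\theta)\,dk_1$, which is comparable to $F^2$. For a constant $\Lambda$ chosen below, define

$$
\mathcal G(t)=\int\Phi(k,\theta)-\Lambda\int\omega F^2u^2 .
$$

The second term is a corrector in the spirit of hypocoercivity [Vi]. We have $\mathcal G'=I_1-\Lambda I_2$, where

$$
I_1=\int F\mu\,(\mathcal Tk+k_\theta),\qquad I_2=\int\mathcal T(\omega F^2u^2).
$$

#### 2.4.4. Bound for $I_1$

Insert (2.12) and integrate by parts. This gives

$$
I_1=-\int\mu a\,(k_\theta^2+Fk\kappa^2)+\int Fk_\theta\big[(1+b)\mu-a\mu'\big]+O(\delta J).
$$

Since $|\sinh u|\le c$ and $|\sin2\theta|\le2c$, formula (2.9) yields

$$
|a-k^2\cos^4\theta|+|b-k^2\cos^2\theta\sin2\theta|\le Cc^2(|u|+c|p|).
$$

By (2.13), the square bracket therefore equals $1+O\big(\sqrt a\,(|u|+c|p|)\big)$. The constant term contributes $\frac12\int(F^2)_\theta=0$, and this cancellation is the purpose of $\mu$. The remainder contributes at most $C\sqrt{JU}$. Hence, for small $\delta$,

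$$
I_1\le-c_1J+C_1U \tag{2.15}
$$

with constants $c_1,C_1>0$.

#### 2.4.5. Bound for $I_2$

We have

$$
I_2=-\int\omega'F^2u^2+2\int\omega F^2u\,\mathcal Tu+2\int\omega Fu^2\,\mathcal Tk .
$$

By (2.11), the second term is at most $C\delta\int\sqrt{aF}\,|\kappa|\,F|u|$ in absolute value. In the third term we use (2.12) and integrate $(ak_\theta)_\theta$ by parts. The result is bounded by

$$
C\int u^2a(k_\theta^2+F\kappa^2)+C\int\sqrt a\,|k_\theta|\,F|u|\,(|u|+|p|)+C\delta J .
$$

Consequently,

$$
I_2=-\int\omega'F^2u^2+O(\delta K). \tag{2.16}
$$

Next, expanding the derivative and using (2.14), one checks the identity

$$
(\ell p+\ell_1u)\big(p_\theta+2p\tan\theta+2u\sec^2\theta\big)=(1+\omega')u^2+\Big(\tfrac12\ell p^2+\ell_1up-\ell_2u^2\Big)_\theta .
$$

On the support of $\ell$, both $c$ and $a$ are bounded below. There, (2.3) gives $f=\tan\theta+O(u^2)$ and $g=u\sec^2\theta+O(|u|^3)$. By (2.10), the second factor on the left is thus $O\big(|\kappa|+\delta(|u|+|p|)\big)$. We multiply the identity by $F^2$ and integrate by parts, obtaining

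$$
\Big|\int(1+\omega')F^2u^2\Big|\le C\int_{\operatorname{supp}\ell}\Big(F^2|\kappa|(|u|+|p|)+(\delta F^2+F|k_\theta|)(u^2+p^2)\Big)\le C\delta K. \tag{2.17}
$$

Finally, multiply (2.10) by $F^2c^2u$ and integrate by parts:

$$
\int F^2c^2p\arctan p=-\int F^2c^2u\kappa-\int\big(2Fk_\theta c^2+F^2(c^2)_\theta\big)u\arctan p+2\int F^2u\,c^2(g+fp).
$$

By (2.3), $|(c^2)_\theta|\le Cc$ and $c^2|g+fp|\le C(|u|+c|p|)$. So the right side is at most $C\delta K+C\int F^2|u|(|u|+c|p|)$. Young's inequality gives $U\le C_2\int F^2u^2+C\delta K$. Together with (2.16) and (2.17), this proves

$$
I_2\ge U/C_2-C\delta K. \tag{2.18}
$$

#### 2.4.6. Decay of the shear

Choose $\Lambda=C_2(C_1+c_1)$, and then fix $\delta$ small. By (2.15) and (2.18),

$$
\mathcal G'\le-\tfrac12c_1K,\qquad \mathcal G\ge c_0\int F^2 .
$$

Thus $\int F^2$ is bounded in time, and $\int_{t_0}^\infty J\,dt<\infty$.

We now show that $J$ is bounded below. At each time, $\max F\ge F_0:=\bar M-m$, while $F=0$ for large $z$. So there is a $z$-interval on which $F\ge F_0/2$ and across which $F$ changes by $F_0/2$. On it, $\theta$ is monotone and sweeps a length at most $4F_0^{-2}\int F^2\le L$, with $L$ independent of $t$.

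Since $|\theta_z|\ge c_0/\rho$, Lemma 2.1(2) gives $|k_\theta|\le C$. The part of the interval where $|\cos\theta|\le\varepsilon$ therefore changes $F$ by at most $C\varepsilon(L+1)$. Fix $\varepsilon$ so that this is less than $F_0/4$. On the rest of the interval $a\ge c_0\varepsilon^4$, and the Cauchy–Schwarz inequality gives

$$
J(t)\ge\frac{c_0\varepsilon^4F_0^2}{16L}\qquad\text{for all }t\ge t_0 .
$$

This contradicts the integrability of $J$, and Proposition 2.3 follows. ∎

### 2.5. Minimum principle

We continue to assume $T=\infty$. In this subsection, points are described by their labels.

#### 2.5.1. Motion of the zeros of the swirl

We use Angenent's theorem [An]. Consider a solution of a linear parabolic equation on a bounded interval, with smooth coefficients, which does not vanish at the endpoints. After the initial time, its number of zeros is finite and nonincreasing. This number drops strictly across any time at which there is a multiple zero.

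The theorem applies to $g$, since $Dg=-2fg$, $g(t,0)=-1$, and $g\to1$ at infinity. So for $t\ge t_1$, with $t_1$ large, the zeros are simple and form a finite nonempty family of disjoint smooth curves. By Proposition 2.3, Lemma 2.1(1), (2.3) and (2.6), we may also assume that

$$
|\dot\chi+1|\le10^{-2}\qquad\text{where } |h|\le\tfrac12,\quad t\ge t_1. \tag{2.19}
$$

Let $\xi=\gamma(t)$ be one of the zero curves, and let $I\subset[t_1,\infty)$ be an interval of length at most $20$. Each particle in $\gamma(I)$ has $u=0$ at some time in $I$. By (2.19), $|h|\le2/5$ on the whole rectangle $I\times\gamma(I)$. Hence $\theta$ has a smooth real-valued branch on this rectangle.

On the zero curve $q$ is real and finite, so $\theta\notin\pi/2+\pi\mathbb Z$ there. We normalize the branch by $|\theta(s,\gamma(s))|<\pi/2$. This normalization is preserved under passing to subintervals of $I$. Integrating (2.19) along the particle $\gamma(s)$ gives

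$$
|\theta(t,\gamma(s))-(s-t)|<2\qquad\text{for } s,t\in I. \tag{2.20}
$$

In particular $\gamma(t+8)\ne\gamma(t)$ for all $t\ge t_1$. By continuity, $\gamma(t+8)-\gamma(t)$ has a fixed sign. We call the zero *rising* or *falling* accordingly.

Select the nodal interval of $g$ just to the left of the first falling zero. If no zero is falling, select the unbounded nodal interval. Its left end is the wall or a rising zero, and its right end is $\infty$ or a falling zero. At least one end is a zero. We assume $h>0$ on this interval. In the other case, the argument below is applied to $-h$.

For $t\ge t_1+10$, let $\Omega(t)$ be the closed interval obtained by replacing each end $\gamma(t)$ that is a zero by $\gamma(t-8)$. The labels between $\gamma(t-8)$ and $\gamma(t+8)$ form the *collar* of that end. The collars are disjoint, and $h>0$ on the rest of $\Omega(t)$.

Every label in a collar equals $\gamma(s)$ for some $s$ with $|s-t|\le8$. Where $h\le0$ we may take $s\le t$. So on a collar we have $|h|\le2/5$, and (2.20) gives

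$$
|\theta|\le10,\qquad \theta(t,\gamma(t-8))\le-6,\qquad\theta(t,\gamma(t+8))\ge6,\qquad \theta\le2\ \text{ where } h\le0. \tag{2.21}
$$

#### 2.5.2. The barrier

On the collars define

$$
\Pi_1=\big(-\tfrac\pi2-\theta\big)_+^{60},\qquad \Pi_2=\big(\tfrac{3\pi}2-\theta\big)_+^{60}.
$$

By (2.21), their extensions by zero to the rest of $\Omega(t)$ are $C^2$. The corners are placed at the longitude of $q=\infty$, where the diffusion in $\theta$ degenerates.

**Lemma 2.5.** *There are $t_2$ and $\varepsilon>0$ such that, on $\Omega(t)$ and for all $t\ge t_2$,*

$$
\Psi:=h-\varepsilon e^{-(t-t_2)}+\Pi_1+e^{-2(t-t_2)}\Pi_2>0 .
$$

*Proof.* Write $\Pi_j=s^{60}$, where $0\le s\le15$. Where $s>0$ we have $|\cos\theta|\le s$. There, (2.3) and (2.4) give

$$
\theta_z^2\le CM^2(s+|h|),\qquad D\theta-B\theta_z=-1+O(M^2),\qquad E=O(M^2).
$$

Since $M(t)\to0$, there is $t_2\ge t_1+10$ such that for $t\ge t_2$

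$$
\mathcal P\Pi_j\ge(60-CM^2)s^{59}-CM^2|h|\ge3\Pi_j-\tfrac14|h| .
$$

Using $\mathcal Ph=0$ and $E\ge0$, we obtain

$$
\mathcal P\Psi\ge\varepsilon e^{-(t-t_2)}+3\Pi_1+e^{-2(t-t_2)}\Pi_2-\tfrac12|h|. \tag{2.22}
$$

By (2.21), $\Pi_2\ge1$ where $h\le0$. So $h+\Pi_1+\Pi_2$ has a positive infimum on $\Omega(t_2)$. Choose $\varepsilon<1/2$ smaller than this infimum. Then $\Psi>0$ at time $t_2$. It also stays positive at the ends of $\Omega(t)$. Indeed, $\Pi_1\ge1$ at an end $\gamma(t-8)$, and $h=1$ at an end that is the wall or $\infty$.

If the lemma fails, $\Psi$ therefore has a first zero at an interior point, and $\mathcal P\Psi\le0$ there. But $\Psi=0$ implies

$$
|h|\le\varepsilon e^{-(t-t_2)}+\Pi_1+e^{-2(t-t_2)}\Pi_2,
$$

so the right side of (2.22) is positive. This is a contradiction. ∎

### 2.6. Conclusion of the proof of Theorem 1.2

Suppose that $T=\infty$. Evaluate $\Psi$ at a zero $\gamma(t)$ that bounds the selected nodal interval. There $h=0$ and $|\theta|<\pi/2$, so $\Pi_1=0$. Lemma 2.5 gives

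$$
\varepsilon e^{-(t-t_2)}<(2\pi)^{60}e^{-2(t-t_2)}\qquad\text{for all }t\ge t_2,
$$

which is false for large $t$. Hence $T<\infty$. The remaining assertions were shown in Sections 2.1 and 2.3. ∎

## 3. Properties of the shear

Let $M_0=M(t_*/2)$, so that $q$ is $M_0$-Lipschitz in $z$ for $t\ge t_*/2$. Extend $q$ and $\zeta$ evenly, and $w$ oddly, to $z<0$. Since $\zeta_z=0$ at the wall, the equation $D\zeta=-2ig\zeta$ then holds on the whole line.

### 3.1. Proof of Lemma 2.1

Fix $\eta\in C_c^\infty(0,1)$ with $\eta\ge0$ and $\int\eta=1$. Along a particle $Z(s)$, set $\langle A\rangle=\int A(s,Z(s)+y)\eta(y)\,dy$. Then

$$
\frac{d}{ds}\langle A\rangle=\big\langle DA+(\dot Z-w)A_z\big\rangle-\int A_z(s,Z+y)\eta'(y)\,dy. \tag{3.1}
$$

*Proof of (1).* Take the particle through $(t,z)$, and let $R=\rho(t,z)^{1/2}$. For $|y|\le1$ we have $|q(s,Z+y)-\langle q\rangle|\le2M_0$. So (3.1) gives $|\frac{d}{ds}\langle q\rangle|\le C(1+|\langle q\rangle|^2)$.

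It follows that $|q|\le CR$ on the cylinder $t-r^2\le s\le t$, $|y|\le r$, where $r^2=c_0/R$ and $c_0\le\min(1,t_*/2)$ is small. In the variables $(s,y)$, the equation for $\zeta$ has drift $|w-\dot Z|\le C/r$ and potential $|2g|\le C/r^2$. The interior gradient estimate at scale $r$ gives $|\zeta_z(t,z)|\le CM(t-r^2)/r$. ∎

*Proof of (2).* We work where $|q|\ge1$. Let $X=\bar q/q$, which is a homogeneous function of $q\in\mathbb R^2$ of degree zero. Let $\alpha=\operatorname{Im}(Y/\bar q)$. Then

$$
X_z=-2i\alpha X,\qquad DX=2ig(1-|q|^{-2})X-\nabla^2X(\zeta,\zeta).
$$

Since $Y=\zeta X$, the large term $-2igY$ coming from (2.7) cancels, and

$$
DY=4i\alpha Y_z+A_0,\qquad A_0=-8\alpha^2Y-2ig|q|^{-2}Y-\zeta\,\nabla^2X(\zeta,\zeta). \tag{3.2}
$$

Both $\alpha$ and $A_0$ are polynomials in $Y,\bar Y$ whose coefficients are homogeneous in $q$ of degree $-1$ or $-2$. Hence

$$
|\partial_z\alpha|+|\partial_zA_0|\le C\big(|q|^{-2}+|q|^{-1}|Y_z|\big),
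$$

and the right side is bounded by part (1). Let $W=\rho Y_z$. We differentiate (3.2), using $D(Y_z)=(DY)_z+2fY_z$ and $D\rho=-2f\rho-2k^2$. The terms $2fW$ cancel, and we get

$$
|DW|\le C(|W_z|+|W|+1).
$$

Thus $N=\log(1+|W|^2)$ satisfies $DN\le C_3+N_z^2$ for some $C_3>0$.

Consider $N+4C_3\operatorname{Re}n$ on $\{|q|\ge R\}$, with $R$ large. By (2.5), $D\operatorname{Re}n\le-1/2$ and $|n_z|\le M_0R^{-2}$ on this set. At a maximum away from the parabolic boundary we would have

$$
0\le D(N+4C_3\operatorname{Re}n)\le C_3+16C_3^2M_0^2R^{-4}-2C_3,
$$

which is impossible for large $R$. The set is compact over compact time intervals and avoids the wall. So the maximum is attained where $t=t_*$ or $|q|=R$. There, and also on $\{1\le|q|\le R\}$, $W$ is bounded by part (1). This proves $|Y_z|\le C/\rho$.

For $|q|\ge1$ the other two bounds follow from $|\zeta_z|\le|Y_z|+2k^2/|q|$ and $|k_z|\le|Y_z|$. For $|q|\le1$ they follow from part (1). ∎

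*Proof of (3).* Let $R_0=2M_0+2$. Then $|q|$ is comparable to $|q(s,Z(s))|$, and is at least $1$, on $[Z,Z+1]$. By (3.1), (3.2) and part (2), we have $|\frac{d}{ds}\langle Y\rangle|\le C$ and $|Y(s,Z)-\langle Y\rangle|\le CR^{-2}$. ∎

### 3.2. Proof of Lemma 2.2

Let $Z_j$ be the particle through $(t_j,z_j)$. By passing to subsequences, it suffices to treat two cases.

*Case 1: $q(t_j,z_j)$ is bounded.* Consider the extended functions $q$ and $\zeta$ at the points $(t_j+s,Z_j(t_j+s)+y)$, for $-\tau<s\le0$ and $|y|<1$. If $\tau$ is small, then $q$ is bounded there uniformly in $j$, as in the proof of Lemma 2.1(1). It is also uniformly Lipschitz in $(s,y)$, because $\zeta$ and $\zeta_z$ are bounded.

By interior estimates, a subsequence converges locally uniformly. The limit is a classical solution of $D\zeta=-2ig\zeta$, with Lipschitz coefficients and drift $-2\int_0^yf$. It satisfies $\zeta=q_y$ for $y>0$, and $|\zeta|\le\bar M=|\zeta(0,0)|$.

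The strong maximum principle, applied to $D|\zeta|^2=-2|\zeta_y|^2$, gives $|\zeta|\equiv\bar M$ and $\zeta_y\equiv0$. Then $\zeta_s=-2ig\zeta$, so $g$ does not depend on $y$. Hence $\operatorname{Im}\zeta=g_y=0$, so $\zeta$ is constant, and finally $g=0$. Thus the limits of $q$ and $\zeta$ at $(t_j,z_j)$ are real. The claim follows from $\chi_z=\zeta/(1+q^2)$.

*Case 2: $|q(t_j,z_j)|\to\infty$.* Clearly $h\to0$. Since $\chi_z=|n|^2Y/(1+n^2)$, we must show that $\operatorname{Im}Y\to0$.

Fix small numbers $0<\tau'<\tau$. By (2.6) and the boundedness of $\zeta_z$, along $Z_j$ we have

$$
n(t_j-s)=s+O(s^2)+o(1)\qquad\text{for }0\le s\le\tau,
$$

where $o(1)$ refers to $j\to\infty$. For large $j$, the tube

$$
t_j-\tau\le t\le t_j-\tau',\qquad|z-Z_j(t)|\le\pi/2
$$

therefore lies in $\{z>0,\ f<0\}$. In the tube, $w-\dot Z_j$ has the sign of $z-Z_j$. Hence $e^{-t}\cos(z-Z_j)$ is a subsolution for $D$.

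The function $d=M(t_j-\tau)^2-k^2$ is a nonnegative supersolution. By comparison and Lemma 2.1(3),

$$
\min_{|z-Z_j(t_j-\tau)|\le\pi/2}d(t_j-\tau,z)\le e^\tau d\big(t_j-\tau',Z_j(t_j-\tau')\big)\le C\tau'+o(1).
$$

Since $\tau'$ is arbitrary, this minimum tends to zero. Case 1 applies at the minimizing points, and shows that $\operatorname{Im}Y\to0$ there. Parts (2) and (3) of Lemma 2.1 now give $\limsup_j|\operatorname{Im}Y(t_j,z_j)|\le C\tau$. We conclude by letting $\tau\to0$. ∎

## 4. Construction of the weights for the Lyapunov functional

We prove Lemma 2.4. With $x=\tan\theta$ and $\nu=\mu\cos^2\theta$, equation (2.13) becomes $(1+x^2)\nu-k^2\nu_x=1$. This is the equation for the stationary density of a Riccati diffusion, known from the theory of random Schrödinger operators [FL, Ha]. It is solved by

$$
\nu=\frac1{k^2}\int_x^\infty\exp\Big(-\frac1{k^2}\int_x^y(1+x_1^2)\,dx_1\Big)dy .
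$$

The substitution $y=x+k^2s\cos^2\theta$ gives

$$
\mu(k,\theta)=\int_0^\infty\exp\Big(-s-k^2s^2\cos^3\theta\sin\theta-\tfrac13k^4s^3\cos^6\theta\Big)ds .
$$

With $A=k^2s\cos^3\theta$, the exponent equals $-s(1+A\sin\theta+A^2/3)$, which is at most $-s/4$. So $\mu$ is positive, $\pi$-periodic and smooth for all $\theta$. By continuity, (2.13) also holds where $\cos\theta=0$.

Next, let $\ell\ge0$ be the $\pi$-periodic extension of a nonzero function in $C_c^\infty(0,\pi/2)$. Integrating by parts over one period,

$$
\int_0^\pi\big(2\ell_1\sec^2\theta+\ell_2'\big)\,d\theta=6\int_0^{\pi/2}\ell\tan\theta\sec^2\theta\,d\theta>0 .
$$

Multiply $\ell$ by a constant so that this integral equals $\pi$. Then $2\ell_1\sec^2\theta+\ell_2'-1$ has mean zero. Its primitive $\omega$ is periodic and obeys (2.14). ∎

## 5. Proof of Theorem 1.3

We first check the hypothesis for the data (1.4). By (2.1),

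$$
q(t,\sqrt t\,y)\to i\big(1-2\operatorname{erfc}(y/2)\big)\qquad\text{as }t\to0,
$$

uniformly in $y$. By interior estimates for the rescaled equation, the convergence also holds in $C^1_{\rm loc}(0,\infty)$. So $g(t,\cdot)$ has exactly one zero for small $t$.

In general, the hypothesis and Angenent's theorem let us choose $t_*$ so that $g(t_*,\cdot)$ has exactly one zero, and this zero is simple. Recall that $T<\infty$.

### 5.1. Transversality up to the blowup time

A direct computation gives

$$
H:=\rho h_z=\frac2\rho\operatorname{Im}\big(\zeta(1+\bar q^2)\big)=2\operatorname{Im}Y+O(1/\rho). \tag{5.1}
$$

In particular $H$ is bounded.

**Lemma 5.1.** *There are $h_0,c_0>0$ and $t_1<T$ such that $H\ge c_0$ where $|h|\le h_0$ and $t_1\le t<T$.*

*Proof.* Choose a smooth nondecreasing function $\psi_0$ that equals $-1$ near $z=0$ and $1$ for large $z$, and that has a simple zero at the zero of $h(t_*,\cdot)$. Let $\Gamma$ be the bounded solution of

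$$
\mathcal P\Gamma=0,\qquad\Gamma|_{z=0}=1,\qquad\Gamma(t_*)=h(t_*)/\psi_0 .
$$

These data are compatible, since they agree with $-h$ near the corner. As $0\le E\le C$, we have $c_0\le\Gamma\le C$. The quotient $\psi=h/\Gamma$ solves

$$
D\psi=(B+2\Gamma_z/\Gamma)\psi_z,\qquad\psi|_{z=0}=-1,\qquad\psi|_{z\to\infty}=1 .
$$

Thus $|\psi|\le1$, and so $\psi_z\ge0$ at the wall. The strong maximum principle for $\psi_z$ gives $\psi_z>0$ for $t>t_*$ and $z>0$.

Every solution of $\mathcal PA=0$ satisfies

$$
D(\rho A_z)=B_z\,\rho A_z+\rho E_z\,A. \tag{5.2}
$$

The coefficients $B_z$ and $\rho E_z$ are bounded, because $\zeta$ and $\zeta_z$ are. The function $V=\rho\Gamma_z$ is bounded at the wall by the boundary gradient estimate. By (5.2), it is then bounded everywhere. Hence

$$
\Theta:=H-\psi V=\rho\Gamma\psi_z
$$

is bounded and nonnegative. In particular $\psi_z$ is bounded, so the set $\{|\psi|\le1/2\}$ stays at a positive distance from the wall.

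Fix $t_1\in(t_*,T)$, and let $\Sigma=\{t\ge t_1,\ |\psi|\le1/2\}$. Apply the interior gradient estimate to (5.2) on the cylinders from the proof of Lemma 2.1(1), with a smaller $c_0$. This gives $|V_z|\le C\rho^{1/4}$ on $\Sigma$. We also have $\psi_z+\psi_z^2+|D\psi|\le C\Theta/\rho$. Therefore, on $\Sigma$,

$$
D\Theta=B_z\Theta-VD\psi+2\psi_zV_z\ge-C_4\Theta,\qquad D(\tfrac14-\psi^2)\le C_4\Theta .
$$

Let $\Xi=\varepsilon e^{-2C_4t}(\frac14-\psi^2)$, with $\varepsilon\le1$ so small that $\Xi\le\Theta$ at time $t_1$. Then $D(\Theta-\Xi)\ge-2C_4(\Theta-\Xi)$ on $\Sigma$, and $\Theta\ge0=\Xi$ where $|\psi|=1/2$. So $\Theta\ge\Xi$ on $\Sigma$. The lemma follows, since $H=\Theta+O(|h|)$ and $|\psi|\le C|h|$. ∎

### 5.2. The profile

By Theorem 1.2 there are times $t_j\to T$ and labels $\xi_j$ at which $n\to0$. Integrate $\dot n=-1+O(|n|^2)$ backward from $t_j$. At a fixed time close to $T$ these particles have $|q|\ge2$, so the $\xi_j$ are bounded. Along a limiting particle $\xi_*$ we obtain

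$$
n=\tau+O(\tau^2),\qquad Y=Y_*+O(\tau),
$$

where the second relation follows from Lemma 2.1(3). By (5.1) and Lemma 5.1, $\lambda:=\operatorname{Im}Y_*>0$. Set $\beta=\operatorname{Re}Y_*/\lambda$.

Fix $t$ near $T$, and use $s=\int_{Z(t,\xi_*)}^z|n|^2dz'$ as the spatial variable. By (2.5) and Lemma 2.1(2), we have $n_s=Y$ and $|n_{ss}|\le C$ as long as $|n|\le1/2$. Since $|n|=1$ at the wall and at infinity, $s$ covers a fixed interval $[-s_0,s_0]$. On it,

$$
n=\tau+Y_*s+O(\tau^2+s^2).
$$

Because $\lambda>0$, we have $|\tau+Y_*s|\ge c_0(\tau+|s|)$. So for small $s_0$ and $\tau$,

$$
q=-\frac1{\tau+Y_*s}+O(1),\qquad\frac{dz}{ds}=\frac1{|\tau+Y_*s|^2}+O\Big(\frac1{\tau+|s|}\Big). \tag{5.3}
$$

Let $z_\pm$ correspond to $s=\pm s_0$, where we also require $\lambda s_0<h_0$. Since $h=2\operatorname{Im}n/(1+|n|^2)$, we have $\pm h(t,z_\pm)\ge\lambda s_0$ for small $\tau$. By Lemma 5.1, $h$ crosses the levels in $[-h_0,h_0]$ only upward. Hence $|h|\ge\lambda s_0$ outside $[z_-,z_+]$, and there $|q|\le2/|h|\le C$.

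Along particles,

$$
\frac{d}{dt}\log\frac{Z_\xi}{\rho}=-\frac{2\operatorname{Re}(\bar q\zeta_z)}{\rho}=O(1).
$$

So $Z_\xi\le C\rho$. Since $\rho$ is bounded on $[0,z_-]$, it follows that $z_-\le C\xi_*$. Integrating (5.3), we get

$$
\tau z=y(s/\tau)+O(\tau|\log\tau|),\qquad y(x)=\int_{-\infty}^x\frac{dx'}{|1+Y_*x'|^2}. \tag{5.4}
$$

The derivative of $\arg(1+Y_*x)$ is $\lambda y'(x)$. Therefore $y(\infty)=\pi/\lambda$, and

$$
e^{-2i\lambda y(x)}=\frac{Y_*(1+\bar Y_*x)}{\bar Y_*(1+Y_*x)},\qquad\text{so that}\qquad Q(y(x))=-\frac1{1+Y_*x}.
$$

As $Q$ is Lipschitz, (5.3) and (5.4) give (1.5) on $[z_-,z_+]$. Outside this interval $q$ is bounded, and $Q(\tau z)=O(\tau|\log\tau|)$ by (5.4). This proves (1.5).

### 5.3. Stability of the blowup

The profile $Q$ traces once a circle through $0$ and $-1$, so it winds around $-1/2$. Close the curve $q(t,\cdot)$ by the segment of the imaginary axis that joins its endpoints.

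Let $\tau$ be small and $t_1=T-\tau$. By (1.5), at time $t_1$ the closed curve has nonzero winding number about $-1/(2\tau)$. Also $|n-2\tau|\ge2\varepsilon\tau$ at this time, with $\varepsilon\in(0,1)$ independent of $\tau$.

From now on, $q,k,n,M$ refer to the perturbed solution. If the perturbation is small enough, depending on $\tau$, then at time $t_1$ the winding number is unchanged, $|n-2\tau|\ge\varepsilon\tau$, and $M(t_1)\le M_0+1$.

We claim that $M\le M_1:=M_0+2$ on $[t_1,t_1+2\tau]$, as long as the solution exists. While this bound holds, $|w|\le M_1z^2$, and so $D\arctan z\le M_1+1$. Take $\varepsilon_1>2M_1|1-\tilde\sigma^2|$. By (2.7),

$$
k^2+\varepsilon_1\big(\arctan z-(M_1+1)(t-t_1)\big)
$$

is a subsolution with positive $z$-derivative at the wall. Hence $k^2\le(M_0+1)^2+C\varepsilon_1$. For $\tilde\sigma$ close to $-1$ we may take $\varepsilon_1$ small, and the claim follows by continuity.

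Let $x(t)=t_1+2\tau-t$ for $t_1\le t<t_1+2\tau$. The set $\{|n-x|\le\tau\}$ avoids the wall and infinity. On it $|n|\le3\tau$, and (2.5) gives

$$
D|n-x|^2=2\operatorname{Re}\big((\bar n-x)(Dn+1)\big)-2|n_z|^2\ge-C\tau^3,
$$

with $C$ depending only on $M_1$. By the minimum principle,

$$
|n-x|^2\ge\varepsilon^2\tau^2-2C\tau^4>0,
$$

provided $\tau$ was fixed small enough. So the closed curve never meets the point $-1/x(t)$, and it keeps winding around that point. This forces $\|q(t)\|_{L^\infty}\ge1/x(t)$. The perturbed solution therefore blows up no later than $t_1+2\tau$. ∎
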